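\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm,mathrsfs,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\ii}{\mathtt{i}}
\newcommand{\jj}{\mathtt{j}}
\newcommand{\bb}{\mathtt{b}}
\newcommand{\cc}{\mathtt{c}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\amod}{\text{-}\mathrm{amod}}
\newcommand{\afmod}{\text{-}\mathrm{afmod}}
\newcommand{\rmod}{\text{-}\mathrm{mod}}
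\newcommand{\proj}{\text{-}\mathrm{proj}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Coind}{Coind}

\begin{document}

\title{Additive and abelian Morita theory for finitary $2$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when two finitary $2$-categories have the same $2$-repre\-sen\-tation theory, over any field and with no assumption on adjunctions. The answer is the same for finitary, additive and abelian $2$-representations. It corrects and extends a theorem of Mazorchuk and Miemietz. The main tool is that a $1$-morphism which lies in the same two-sided cell as the identities of its source and target automatically has both adjoints. As an application, the $2$-categories of projective functors of two algebras are Morita equivalent if and only if the algebras are stably equivalent of Morita type.
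\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Two rings have equivalent module categories precisely when one is the endomorphism ring of a progenerator over the other, see \cite{Mo}. There is a similar theory for fusion categories and finite tensor categories (see \cite{Mu,Os,EO}), which makes constant use of duals. In the finitary $2$-categories of \cite{MM1}, by contrast, $1$-morphisms need not have adjoints.

Mazorchuk and Miemietz studied Morita theory in this generality in \cite{MM2}. Their main result, \cite[Theorem~16]{MM2}, asserts that two finitary $2$-categories have biequivalent $2$-categories of finitary $2$-representations if and only if they differ by adding and removing retracts of principal $2$-representations. The ``only if'' part is false; Subsection~\ref{s6.1} gives a counterexample in every characteristic. Retracts must be replaced by the \emph{condensates} of Gaiotto and Johnson-Freyd \cite{GJF}, for which the identity is only a direct summand of the relevant composite. Kammermeier \cite{Ka} showed that adjoining condensates gives the Cauchy completion of a locally idempotent complete bicategory. This governs $2$-representations in arbitrary idempotent split categories. For Soergel bimodules the completion was studied by Recio \cite{Re}. On the abelian side, D\'ecoppet and Stroi\'nski \cite{DS} developed Morita theory for finite monoidal categories whose projective objects have duals.

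Our main result, Theorem~\ref{main}, holds for all finitary $2$-categories over all fields. It says that finitary, additive and abelian $2$-representations define the same Morita equivalence relation, and that every biequivalence is given by a progenerator. It also says that, after discarding redundant objects, every Morita equivalence comes from unital separable algebras, exactly as for fusion categories. The part about arbitrary additive $2$-representations is a linear counterpart of \cite{GJF,Ka}, and we claim little novelty for it. The parts about abelian $2$-representations and separable algebras are not formal, because they require adjunctions which we have not assumed.

These adjunctions are supplied by Theorem~\ref{rigid}. In the case of one object, it says that every non-negligible indecomposable $1$-morphism has both adjoints and that the quotient by the unique maximal ideal is semisimple. Etingof and Penneys \cite{EP} proved rigidity of non-negligible objects of moderate growth in \emph{braided} categories, see also \cite{Mc}. Adjointness of the bimodules in a stable equivalence of Morita type, due to Dugas and Mart\'inez-Villa \cite{DM}, is another result of this kind. Our argument uses finiteness in place of a braiding, and we know of no earlier proof even for semisimple monoidal categories. It rests on the Perron--Frobenius theorem, whose use in $2$-representation theory goes back to works such as \cite{KM,KMMZ}.

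As an application we classify, up to Morita equivalence, the $2$-categories $\cC_A$ of projective functors of finite dimensional algebras $A$. The complete invariant is the class of $A$ under stable equivalence of Morita type. This replaces \cite[Theorem~19]{MM2}.

Section~\ref{s2} contains the setup and the basic properties of condensates. Section~\ref{s3} constructs adjunctions. Projective $2$-representations are treated in Section~\ref{s4}, and the main theorem is proved in Section~\ref{s5}. Section~\ref{s6} contains examples and the application.

\section{Finitary $2$-categories and their $2$-representations}\label{s2}

\subsection{Conventions}\label{s2.1}

The field $\Bbbk$ is arbitrary until Section~\ref{s6}. All categories, functors, homomorphisms and biequivalences are $\Bbbk$-linear. We follow the terminology of \cite{Le}, suppress coherence isomorphisms, and tacitly replace bicategories by biequivalent $2$-categories. Horizontal composition is written as juxtaposition and vertical composition as $\circ$. The $2$-category $\cC^{\op}$ has the $1$-morphisms of $\cC$ reversed. We write $X\mid Y$ if $X$ is isomorphic to a direct summand of $Y$, and $\add X$ for the category of summands of finite direct sums of copies of $X$.

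An essentially small category is \emph{Krull--Schmidt} if it is additive, idempotent split and has finite dimensional morphism spaces. It is \emph{finitary} if, in addition, it has finitely many indecomposable objects up to isomorphism. It is \emph{finite abelian} if it is equivalent to the category of finite dimensional modules over a finite dimensional algebra. We denote by $\mathrm{vec}$ the category of finite dimensional vector spaces.

A $2$-category is \emph{Krull--Schmidt} (respectively \emph{finitary}) if it has finitely many objects, its morphism categories are Krull--Schmidt (respectively finitary), and all identity $1$-morphisms $\one_\ii$ are indecomposable.

\subsection{$2$-representations}\label{s2.2}

For a finitary $2$-category $\cC$ we consider three $2$-categories of homomorphisms, strong transformations and modifications:
\begin{itemize}
\item $\cC\amod$, with values in essentially small idempotent split additive categories;
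\item $\cC\afmod$, with values in finitary categories;
\item $\cC\rmod$, with values in finite abelian categories and right exact functors.
\end{itemize}
Right exactness in the last item is the convention of \cite{Ma}; it is not imposed in \cite{MM2}. We write $\Hom_\cC$ for morphism categories in $\cC\amod$ and $\Hom^{r}_\cC$ for those in $\cC\rmod$. A strong transformation is an equivalence if all its components are.

The \emph{principal} $2$-representation $\PP_\ii=\cC(\ii,{}_-)$ satisfies $\Hom_\cC(\PP_\ii,\bM)\simeq\bM(\ii)$ by the Yoneda lemma. For $\bM\in\cC\afmod$, the \emph{abelianization} $\overline{\bM}\in\cC\rmod$ assigns to $\ii$ the category of contravariant functors from $\bM(\ii)$ to $\mathrm{vec}$. Its projective objects recover $\bM$, and $\Hom^r_\cC(\overline{\bM},\bN)\simeq\Hom_\cC(\bM,\bN)$ for $\bN\in\cC\rmod$.

\subsection{Condensates}\label{s2.3}

Let $\ii$ and $\jj$ be objects of a $2$-category with idempotent split additive morphism categories. Following \cite{GJF}, we call $\ii$ a \emph{condensate} of $\jj$, written $\ii\preceq\jj$, if $\one_\ii\mid FG$ for some $G:\ii\to\jj$ and $F:\jj\to\ii$. This is a preorder, and we write $\ii\approx\jj$ for the associated equivalence relation. A full $2$-subcategory $\cC$ of a Krull--Schmidt $2$-category $\cB$ is \emph{generating} if every object of $\cB$ is a condensate of an object of $\cC$.

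\begin{lemma}\label{finite}
Let $u:\mathcal{H}\to\mathcal{M}$ and $v:\mathcal{M}\to\mathcal{H}$ be functors between idempotent split additive categories such that $\mathrm{Id}_{\mathcal{H}}\mid vu$.
\begin{enumerate}[$($a$)$]
\item\label{finite.1} If $\mathcal{M}$ is finitary, then so is $\mathcal{H}$.
\item\label{finite.2} If $\mathcal{M}$ is finite abelian, $\mathcal{H}$ has cokernels, and $u$ and $v$ preserve cokernels, then $\mathcal{H}$ is finite abelian.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $u$ is faithful, so $\mathcal{H}$ is Krull--Schmidt in both cases. If $\mathcal{M}=\add X$, then $\mathcal{H}=\add v(X)$. This proves \eqref{finite.1}.

For \eqref{finite.2}, fix $\iota:\mathrm{Id}\to vu$ and $\rho:vu\to\mathrm{Id}$ with $\rho\circ\iota=\id$. We first show that every epimorphism $f:X\to Y$ in $\mathcal{H}$ is a cokernel. The morphism $u(f)$ is the cokernel of some $k$, so $vu(f)$ is the cokernel of $v(k)$. Put $\kappa=\rho_X\circ v(k)$; then $f\circ\kappa=0$. If $h\circ\kappa=0$, then $h\circ\rho_X=h'\circ vu(f)$ for some $h'$, whence $h=h'\circ\iota_Y\circ f$. Thus $f$ is the cokernel of $\kappa$.

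Call $\varphi:Y'\to Y$ \emph{liftable} if the following holds for every cokernel sequence $X_1\to X_0\to X\to0$:
\begin{itemize}
\item for each $h:Y\to X$, the morphism $h\circ\varphi$ lifts to $X_0$;
\item for each $h:Y\to X_0$ which becomes zero in $X$, the morphism $h\circ\varphi$ lifts to $X_1$.
\end{itemize}
Liftable morphisms form an ideal. If $p:P\to u(Y)$ is an epimorphism with $P$ projective, then $\rho_Y\circ v(p)$ is a liftable epimorphism. Indeed, lift $u(h)\circ p$ along the exact sequence $u(X_1)\to u(X_0)\to u(X)\to 0$, apply $v$, and compose with $\rho$.

Let $Z$ be the image under $v$ of a projective generator. Let $Z'$ be the sum of those indecomposable summands of $Z$ whose identity is liftable. Every $Y$ admits a chain of liftable epimorphisms $\cdots\to Y_2\to Y_1\to Y$ with $Y_t\in\add Z$. Modulo morphisms factoring through $\add Z'$, liftable morphisms in $\add Z$ are radical, and the radical of $\add Z$ is nilpotent. Hence $Y_t\to Y$ factors through $\add Z'$ for large $t$, so $Y$ is a quotient of an object of $\add Z'$. Since epimorphisms are cokernels, $Y$ is the cokernel of a morphism in $\add Z'$. The functor $\Hom(Z',{}_-)$ preserves cokernels because $\id_{Z'}$ is liftable. It is therefore an equivalence from $\mathcal{H}$ to the category of finite dimensional right $\End(Z')$-modules.
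\end{proof}

For additive $2$-representations the next statement is a form of the universal property in \cite[Theorem~2.3.11]{GJF}, see also \cite{Ka}.

\begin{proposition}\label{restriction}
Let $\cC$ be a generating full $2$-subcategory of a finitary $2$-category $\cB$. Then restriction gives biequivalences
\[
\cB\amod\simeq\cC\amod,\qquad \cB\afmod\simeq\cC\afmod,\qquad \cB\rmod\simeq\cC\rmod .
\]
\end{proposition}

\begin{proof}
For $\bN\in\cC\amod$ define $\Coind\bN\in\cB\amod$ by $\Coind\bN(\jj)=\Hom_\cC(\Res\PP_\jj,\bN)$, with $\cB$ acting by precomposition. The Yoneda lemma gives a natural equivalence $\Res\Coind\bN\simeq\bN$. For $\bM\in\cB\amod$ there is a natural morphism $\Phi:\bM\to\Coind\Res\bM$ which sends $X$ to $G\mapsto GX$. It is an equivalence at all objects of $\cC$.

Given $\jj\in\cB$, choose $\ii\in\cC$, $G:\jj\to\ii$, $F:\ii\to\jj$, and $\iota:\one_\jj\to FG$, $\rho:FG\to\one_\jj$ with $\rho\circ\iota=\id$. In any $2$-representation, the maps $f\mapsto Gf$ and $g\mapsto\rho_Y\circ Fg\circ\iota_X$ make $\Hom(X,Y)$ a retract of $\Hom(GX,GY)$. These maps are compatible with $\Phi$, and a retract of a bijection is a bijection. So $\Phi_\jj$ is fully faithful. For $Z$ in the target of $\Phi_\jj$ we have $GZ\cong\Phi_\ii(X)$ for some $X$, and hence $Z\mid FGZ\cong\Phi_\jj(FX)$. Since idempotents split, $\Phi_\jj$ is an equivalence. Thus $\Res$ and $\Coind$ are mutually inverse.

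By Lemma~\ref{finite}\eqref{finite.1}, $\Coind$ preserves finitary $2$-representations. If $\bN\in\cC\rmod$, then $\Coind\bN(\jj)$ has cokernels, computed pointwise. They are preserved by the action of $\cB$ and by the functors induced by morphisms in $\cC\rmod$. So $\Coind$ maps $\cC\rmod$ to $\cB\rmod$ by Lemma~\ref{finite}\eqref{finite.2}.
\end{proof}

\section{Automatic adjunctions}\label{s3}

\subsection{Negligible $1$-morphisms}\label{s3.1}

Let $\cB$ be a Krull--Schmidt $2$-category in which $\ii\approx\jj$ for all objects $\ii,\jj$. An indecomposable $1$-morphism $F$ is \emph{negligible} if no identity $1$-morphism is a summand of any composite $GFH$. In that case all indecomposable summands of $GFH$ are negligible. If $F$ is non-negligible, then \emph{every} identity is a summand of some $GFH$. In particular, negligibility is not affected by passing to a full $2$-subcategory.

Denote by $\cN$ the collection of $2$-morphisms which have no invertible component between non-negligible indecomposable summands. In each morphism category this is the sum of the radical and the ideal generated by the negligible $1$-morphisms.

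\begin{theorem}\label{rigid}
Assume that, for some $\ii$, the category $\cB(\ii,\ii)$ has only finitely many non-negligible indecomposable objects up to isomorphism.
\begin{enumerate}[$($a$)$]
\item\label{rigid.1} The collection $\cN$ is a $2$-ideal. The morphism categories of $\cB/\cN$ are semisimple, and their simple objects are the non-negligible indecomposable $1$-morphisms.
\item\label{rigid.2} Every non-negligible indecomposable $1$-morphism has a left and a right adjoint in $\cB$. The counits of these adjunctions are split epimorphisms.
\end{enumerate}
\end{theorem}

Recall that two indecomposable $1$-morphisms lie in the same \emph{two-sided cell} if each is a summand of a composite involving the other. The following are special cases of the theorem.

\begin{corollary}\label{fusion}
\begin{enumerate}[$($a$)$]
\item In a finitary $2$-category, an indecomposable $F:\ii\to\jj$ which lies in the same two-sided cell as $\one_\ii$ and $\one_\jj$ has both adjoints.
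\item A finitary semisimple monoidal category with simple unit is rigid provided that, for every simple $X$, the unit occurs in some $Y\otimes X\otimes Z$.
\end{enumerate}
\end{corollary}

Finiteness cannot be dropped, as categories of crystals show, see \cite[Proposition~2F.6]{AHT}.

\subsection{A maximum principle}\label{s3.2}

Assume the hypothesis of Theorem~\ref{rigid}. Let $\mathcal{S}$ be a set of representatives of the non-negligible indecomposable $1$-morphisms. For each object $\bb$ fix $V_\bb:\ii\to\bb$ and $V'_\bb:\bb\to\ii$ with $\one_\bb\mid V_\bb V'_\bb$. Any $F:\bb\to\cc$ in $\mathcal{S}$ is a summand of $V_\cc(V'_\cc FV_\bb)V'_\bb$. Hence it is a summand of $V_\cc WV'_\bb$ for a non-negligible indecomposable $W\in\cB(\ii,\ii)$. So $\mathcal{S}$ is finite.

Factor out the $2$-ideal generated by the negligible $1$-morphisms, and let $\mathcal{T}$ be the direct sum of all morphism categories of the quotient. This is a finitary monoidal category with unit $\one=\bigoplus_\jj\one_\jj$, in which non-composable products are zero. Its indecomposable objects are the elements of $\mathcal{S}$. Put $R=\bigoplus_{F\in\mathcal{S}}F$. Then
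\begin{equation}\label{onecell}
F'\mid RFR\qquad\text{for all }F,F'\in\mathcal{S}.
\end{equation}
A function on isomorphism classes of objects is \emph{additive} if it takes direct sums to sums.

\begin{lemma}\label{maximum}
There are $\lambda>0$ and an additive real function $d$ on $\mathcal{T}$, positive on non-zero objects, such that $d(XR)=\lambda d(X)$ for all $X$. Moreover, let $f\geq0$ be an additive function with $f(XR)\geq\lambda f(X)$ for all $X$. Then
\begin{enumerate}[$($a$)$]
\item\label{maximum.1} $f(XR)=\lambda f(X)$ for all $X$;
\item\label{maximum.2} if $f(\one)=0$, then $f=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the real split Grothendieck ring $\mathbb{R}\mathcal{S}$. Call a non-empty subset of $\mathcal{S}$ \emph{closed} if, together with $F$, it contains all indecomposable summands of $FR$. The set $\mathcal{S}_\jj$ of elements with target $\jj$ is closed. We first show that it is minimal (compare \cite{KM}).

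Let $\mathcal{V}$ be a minimal closed subset. For $F\in\mathcal{V}$ the summands of $FR$ form a closed subset, so right multiplication by $R$ on $\mathbb{R}\mathcal{V}$ has a strictly positive matrix. By Perron's theorem it has an eigenvalue $\lambda_{\mathcal{V}}>0$ with a strictly positive eigenvector $v$ and a strictly positive eigenfunctional $d_{\mathcal{V}}$. The element $w=Rv$ satisfies $wR=\lambda_{\mathcal{V}}w$. By \eqref{onecell}, all its coefficients in the basis $\mathcal{S}$ are positive.

Let $\pi$ be the coordinate projection onto $\mathbb{R}\mathcal{V}$ and put $w'=w-\pi(w)$. Then
\[
\lambda_{\mathcal{V}}\,\pi(w)=\pi(w)R+\pi(w'R).
\]
Applying $d_{\mathcal{V}}$ gives $d_{\mathcal{V}}(\pi(w'R))=0$. Hence, for $F\notin\mathcal{V}$, no summand of $FR$ lies in $\mathcal{V}$. The summands of $\one_\jj R$ are exactly the elements of $\mathcal{S}_\jj$. So, if $\mathcal{V}$ meets $\mathcal{S}_\jj$, then $\one_\jj\in\mathcal{V}$ and $\mathcal{V}=\mathcal{S}_\jj$. It follows that each $\mathcal{S}_\jj$ is minimal.

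The component of $w$ in $\mathbb{R}\mathcal{S}_\jj$ is a positive eigenvector with eigenvalue $\lambda_{\mathcal{V}}$. So all $\lambda_{\mathcal{S}_\jj}$ equal the same number $\lambda$. The functionals $d_{\mathcal{S}_\jj}$ together define $d$.

Now let $f$ be as in the statement. Let $c$ be the maximum of $f/d$ on $\mathcal{S}_\jj$, attained at $F$. Then
\[
\lambda c\,d(F)=\lambda f(F)\leq f(FR)\leq c\,d(FR)=\lambda c\,d(F).
\]
So equality holds throughout. Every element of $\mathcal{S}_\jj$ is a summand of $FR$, and therefore $f=cd$ on $\mathcal{S}_\jj$. Both claims follow, since $\one_\jj\in\mathcal{S}_\jj$.
\end{proof}

\subsection{Proof of Theorem~\ref{rigid}\eqref{rigid.1}}\label{s3.3}

We have to show that the radical of $\mathcal{T}$ is a tensor ideal. Every morphism $\alpha$ of $\mathcal{T}$ is isomorphic to $\id_Z\oplus\alpha'$ with $\alpha'$ radical. The object $Z$ is unique up to isomorphism, as it is the image of $\alpha$ modulo the radical. Put $r(\alpha)=d(Z)$. Then $r$ is additive on direct sums of morphisms, and
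\[
r(\alpha R)\geq d(ZR)=\lambda r(\alpha).
\]
Let $\alpha$ be radical. The additive function $f(W)=r(\alpha W)$ satisfies $f(WR)\geq\lambda f(W)$ and $f(\one)=0$. By Lemma~\ref{maximum}\eqref{maximum.2}, $\alpha W$ is radical for all $W$. The same argument for $\cB^{\op}$ shows that $W\alpha$ is radical.\qed

\subsection{Proof of Theorem~\ref{rigid}\eqref{rigid.2}}\label{s3.4}

Let $F:\bb\to\cc$ be in $\mathcal{S}$. We first work in the quotient of $\mathcal{T}$ by its radical. This monoidal category is semisimple, and it has the same Grothendieck ring as $\mathcal{T}$. By semisimplicity and finiteness, the functor $U\mapsto FU$ has a right adjoint $\Gamma$, with counit $\varepsilon_Z:F\Gamma(Z)\to Z$. Let
\[
\gamma_{Z,W}:\Gamma(Z)W\to\Gamma(ZW)
\]
be the unique morphism such that $\varepsilon_{ZW}\circ F\gamma_{Z,W}=\varepsilon_ZW$. By uniqueness, $\gamma_{Z,W}$ is natural in $W$, and
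\begin{equation}\label{lax}
\gamma_{Z,\one}=\id,\qquad\gamma_{Z,WW'}=\gamma_{ZW,W'}\circ(\gamma_{Z,W}W').
\end{equation}
Fix $Z$ and consider the additive function $f(W)=d(\ker\gamma_{Z,W})$. By \eqref{lax}, the summand $(\ker\gamma_{Z,W})R$ of $\Gamma(Z)WR$ lies in $\ker\gamma_{Z,WR}$. So $f(WR)\geq\lambda f(W)$ and $f(\one)=0$. By Lemma~\ref{maximum}\eqref{maximum.2}, all $\gamma_{Z,W}$ are monomorphisms.

Consequently, the additive function $g(Z)=d(\Gamma(Z))$ satisfies
\[
g(ZR)\geq d(\Gamma(Z)R)=\lambda g(Z).
\]
By Lemma~\ref{maximum}\eqref{maximum.1} equality holds, so $\gamma_{Z,R}$ is invertible. Every simple object is a summand of $R$, and hence all $\gamma_{Z,W}$ are invertible.

Put $F'=\Gamma(\one)$ and $\varepsilon=\varepsilon_{\one}$. Note that $F'$ is a $1$-morphism from $\cc$ to $\bb$. Invertibility of $\gamma_{\one,W}$ means that
\[
\Hom(U,F'W)\to\Hom(FU,W),\qquad\varphi\mapsto\varepsilon W\circ F\varphi,
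\]
is bijective for all $U$ and $W$. Taking $U=\one_\bb$ and $W=F$ gives $\eta:\one_\bb\to F'F$ with $\varepsilon F\circ F\eta=\id_F$. For $U=F'$ and $W=\one_\cc$, both $F'\varepsilon\circ\eta F'$ and $\id_{F'}$ are sent to $\varepsilon$, so they coincide. Thus $F'$ is right adjoint to $F$ in $\cB/\cN$.

Lift $F'$ to a direct sum of elements of $\mathcal{S}$, and lift $\varepsilon$ and $\eta$ to $2$-morphisms of $\cB$. The ideal $\cN$ meets $\End(F)$ and $\End(F')$ in their Jacobson radicals. So $z=\varepsilon F\circ F\eta$ is invertible. After replacing $\varepsilon$ by $\varepsilon\circ z^{-1}F'$, the first triangle identity holds in $\cB$. It implies that $F'\varepsilon\circ\eta F'$ is idempotent. This idempotent is congruent to $\id_{F'}$ modulo the radical, so it equals $\id_{F'}$.

The left adjoint is obtained by working in $\cB^{\op}$. Finally, both counits are non-zero in $\cB/\cN$, by the triangle identities. So each has an invertible component and hence splits.\qed

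\subsection{Composition of projective $1$-morphisms}\label{s3.5}

The following consequence of Theorem~\ref{rigid} will take us from abelian to additive $2$-representations.

\begin{proposition}\label{closed}
Let $\cD$ be a Krull--Schmidt $2$-category whose morphism categories are finite abelian, whose composition is right exact in each variable, and whose identity $1$-morphisms are projective. Let $\cD_1$ and $\cD_2$ be generating full $2$-subcategories which together contain all objects. Assume that projective $1$-morphisms are closed under composition in $\cD_1$ and in $\cD_2$. Then they are closed under composition in $\cD$.
\end{proposition}

\begin{proof}
Composition preserves epimorphisms, and identities are projective. So we have:
\begin{equation}\label{cover}
\text{a relation $\one_\bb\mid F_1\cdots F_n$ persists if any $F_t$ is replaced by its projective cover.}
\end{equation}

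\emph{Step 1. For $\ii\in\cD_1$, every non-negligible indecomposable $W\in\cD(\ii,\ii)$ is projective.} The projective objects of $\cD(\ii,\ii)$ form a finitary $2$-category $\cC$ with one object. Let $\cN$ be its ideal from Theorem~\ref{rigid}. By \eqref{cover}, there are indecomposable $U,V\in\cC$ and a split epimorphism $p:UWV\to\one_\ii$. Let $q:W_0\to W$ be a projective cover. Then $p\circ UqV$ is a split epimorphism in $\cC$. So it is not in $\cN$, and $U$ and $V$ are non-negligible in $\cC$.

By Theorem~\ref{rigid}, $U$ has a right adjoint $U^r$ and $V$ has a left adjoint $V^l$ in $\cC$. Hence $p=e\circ Up'V$, where $p':W\to U^rV^l$ is the mate of $p$ and $e$ is made of the two counits. As $\cN$ is a $2$-ideal, the $2$-morphism $p'\circ q$ of $\cC$ is not in $\cN$. In particular it is not radical. So the identity of some indecomposable projective factors through $W$, and $W$ is projective.

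\emph{Step 2. For each $\bb\in\cD$ there are $\ii\in\cD_1$, $V_\bb:\ii\to\bb$ and $V'_\bb:\bb\to\ii$ such that $\one_\bb\mid V_\bb V'_\bb$ and $V'_\bb V_\bb$ is projective.} For $\bb\in\cD_1$ take identities. Let $\bb\in\cD_2$. A maximal $\approx$-class above $\bb$ contains some $\ii\in\cD_1$ and some $\jj\in\cD_2$, because both subcategories are generating. By \eqref{cover} there are projective $U:\jj\to\bb$ and $U':\bb\to\jj$ with $\one_\bb\mid UU'$. There are also indecomposable $M:\ii\to\jj$ and $N:\jj\to\ii$ with $\one_\jj\mid MN$.

By Step~1, Theorem~\ref{rigid} applies to the full $2$-subcategory of $\cD$ on $\ii$ and $\jj$. So $M$ and $N$ have both adjoints. Composing on either side with $M$ or $N$ is then a functor with a right exact right adjoint, and hence preserves projectives. Put $V_\bb=UM$ and $V'_\bb=NU'$. Then $\one_\bb\mid V_\bb V'_\bb$, and $V'_\bb V_\bb=N(U'U)M$ is projective.

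\emph{Step 3. A $1$-morphism $X:\bb\to\cc$ is projective if and only if $\widetilde{X}=V'_\cc XV_\bb$ is projective.} Note that $\widetilde{X}$ belongs to $\cD_1$, and that $X\mid V_\cc\widetilde{X}V'_\bb$ naturally in $X$. Suppose that $\widetilde{X}$ is projective, and let $p$ be an epimorphism onto $X$. Then $\widetilde{p}=V'_\cc pV_\bb$ splits. As $p$ is a retract of $V_\cc\widetilde{p}V'_\bb$, it splits too.

Conversely, let $X$ be projective and let $Y\to\widetilde{X}$ be a projective cover. The epimorphism $V_\cc YV'_\bb\to V_\cc\widetilde{X}V'_\bb\to X$ splits. Hence $\widetilde{X}\mid(V'_\cc V_\cc)Y(V'_\bb V_\bb)$, which is a composite of projectives in $\cD_1$.

Finally, let $X$ and $X'$ be composable projective $1$-morphisms. Then $\widetilde{XX'}\mid\widetilde{X}\,\widetilde{X'}$, and the latter is projective by Step~3 and the assumption on $\cD_1$. By Step~3 again, $XX'$ is projective.
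\end{proof}

\section{Projective $2$-representations}\label{s4}

\subsection{Dense and dominant morphisms}\label{s4.1}

Let $\cC$ be a finitary $2$-category. A functor is \emph{dense} if every object of its target is a summand of an object in its image. It is \emph{dominant} if every object of its target is a quotient of an object in its image. A morphism of $2$-representations is dense or dominant if all its components are.

\begin{lemma}\label{intrinsic}
Let $\Phi:\bM\to\bN$ be a morphism of $2$-representations.
\begin{enumerate}[$($a$)$]
\item\label{intrinsic.1} In $\cC\amod$, and also in $\cC\afmod$, $\Phi$ is dense if and only if the following holds: whenever $\Phi\cong\Psi\Phi'$ and $\Hom_\cC(\bQ,\Psi)$ is fully faithful for all $\bQ$, the morphism $\Psi$ is an equivalence.
\item\label{intrinsic.2} In $\cC\rmod$, $\Phi$ is dominant if and only if $\Hom^r_\cC(\Phi,\bQ)$ is faithful for all $\bQ$.
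\end{enumerate}
In particular, these classes of morphisms are preserved by biequivalences.
\end{lemma}

\begin{proof}
The functors $\Hom_\cC(\bQ,\Psi)$ are all fully faithful if and only if all $\Psi_\ii$ are. In one direction take $\bQ=\PP_\ii$; in the other, lift modifications componentwise. If $\Phi$ is dense, then such a $\Psi$ is dense and fully faithful, hence an equivalence. If $\Phi$ is not dense, it factors through the proper full $2$-subrepresentation formed by the summands of objects in its image. This proves \eqref{intrinsic.1}.

Let $\Phi$ be dominant. A modification between right exact morphisms which vanishes on the image of $\Phi$ vanishes on all quotients of objects in this image, so it is zero.

Conversely, suppose that $Y\in\bN(\ii)$ is not a quotient of any $\Phi_\ii(X)$. The sum $Y_0$ of the images of all morphisms $\Phi_\ii(X)\to Y$ is then a proper subobject, since $Y$ has finite length. The projection $Y\to Y/Y_0$ induces a natural transformation
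\[
\theta:\Hom({}_-,Y/Y_0)^*\to\Hom({}_-,Y)^*
\]
of right exact functors from $\bN(\ii)$ to $\mathrm{vec}$. We have $\theta_Y\neq0$ and $\theta\Phi_\ii=0$.

Define $\bQ\in\cC\rmod$ by letting $\bQ(\jj)$ be the category of functors $\cC(\jj,\ii)\to\mathrm{vec}$, with action $(F\varphi)(G)=\varphi(GF)$. A right exact functor $L:\bN(\ii)\to\mathrm{vec}$ defines a morphism $\bN\to\bQ$ which sends $Z$ to $G\mapsto L(GZ)$. In this way $\theta$ defines a modification with components $\theta_{GZ}$. It is non-zero, but it vanishes on the image of $\Phi$ since $G\Phi(X)\cong\Phi(GX)$. This proves \eqref{intrinsic.2}.
\end{proof}

\subsection{Description of projective $2$-representations}\label{s4.2}

We call $\bP\in\cC\afmod$ \emph{projective} if $\Hom_\cC(\bP,\Phi)$ is dense for every dense $\Phi$ in $\cC\afmod$. We call it \emph{indecomposable} if $\id_\bP$ is indecomposable. The projective $2$-representations form a full $2$-subcategory $\cC\proj$. By the next proposition, it contains the retracts considered in \cite{MM2}.

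\begin{proposition}\label{projective}
A $2$-representation $\bP\in\cC\amod$ belongs to $\cC\proj$ if and only if it is a condensate of a finite direct sum of principal $2$-representations. In this case $\Hom_\cC(\bP,\bM)$ is finitary for all $\bM\in\cC\afmod$. If, moreover, $\bP$ is indecomposable, then $\bP\preceq\PP_\ii$ for some $\ii$.
\end{proposition}

\begin{proof}
Let $\bP$ be projective. Additive generators of the categories $\bP(\ii)$ define a dense morphism $\Phi:\bigoplus_\ii\PP_\ii\to\bP$. By projectivity, $\id_\bP\mid\Phi\Psi$ for some $\Psi$.

Conversely, let $\PP$ be a finite direct sum of principal $2$-representations, and let $\Phi:\PP\to\bP$ and $\Psi:\bP\to\PP$ satisfy $\id_\bP\mid\Phi\Psi$. By Lemma~\ref{finite}\eqref{finite.1} and the Yoneda lemma, all $\bP(\ii)$ and all $\Hom_\cC(\bP,\bM)$ with $\bM$ finitary are finitary categories. Let $\Lambda:\bM\to\bN$ be dense and let $\Xi:\bP\to\bN$. The Yoneda lemma gives $\Xi':\PP\to\bM$ with $\Xi\Phi\mid\Lambda\Xi'$. Then $\Xi\mid\Xi\Phi\Psi\mid\Lambda\Xi'\Psi$, so $\bP$ is projective.

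The last claim follows from the Krull--Schmidt theorem, because $\Phi\Psi$ is a direct sum of morphisms each factoring through some $\PP_\ii$.
\end{proof}

\subsection{Images of principal $2$-representations}\label{s4.3}

\begin{lemma}\label{images}
Let $\cA$ and $\cC$ be finitary $2$-categories and let $\jj\in\cA$.
\begin{enumerate}[$($a$)$]
\item\label{images.1} If $\Theta:\cA\amod\to\cC\amod$ is a biequivalence, then $\Theta(\PP_\jj)\preceq\PP_\ii$ for some $\ii\in\cC$.
\item\label{images.2} If $\Theta:\cA\rmod\to\cC\rmod$ is a biequivalence, then $\Theta(\overline{\PP}_\jj)\preceq\overline{\PP}_\ii$ in $\cC\rmod$ for some $\ii\in\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\bP=\Theta(\PP_\jj)$. The algebra $\End(\id_\bP)$ is local and finite dimensional. By Lemma~\ref{intrinsic} and the Yoneda lemma for $\cA$, $\Hom_\cC(\bP,{}_-)$ sends dense morphisms to dense functors. Choose a dense morphism $\Phi:\bigoplus_t\PP_{\ii_t}\to\bP$, where the sum may be infinite and consists of finitely supported families. Then there are a morphism $\Psi$ and modifications $\iota:\id_\bP\to\Phi\Psi$ and $\rho:\Phi\Psi\to\id_\bP$ with $\rho\circ\iota=\id$.

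Let $\iota_t$ and $\rho_t$ be the components corresponding to $\Phi_t\Psi_t$. For a non-zero object $X$ of $\bP$ we have $\id_X=\sum_t(\rho_t\circ\iota_t)_X$, with finitely many non-zero terms. So the elements $\rho_t\circ\iota_t$ cannot all lie in the nilpotent radical of $\End(\id_\bP)$. One of them is therefore invertible, which proves \eqref{images.1}.

Now put $\bM=\Theta(\overline{\PP}_\jj)$. As before, $\Hom^r_\cC(\bM,{}_-)$ sends dominant morphisms to dominant functors. Projective generators of the categories $\bM(\ii)$ define a dominant morphism $\Phi:\bigoplus_\ii\overline{\PP}_\ii\to\bM$. Hence $\id_\bM$ is a quotient of some $\Phi\Psi=\bigoplus_\ii\Phi_\ii\Psi_\ii$. Under $\Hom^r_\cC(\bM,\bM)\simeq\overline{\PP}_\jj(\jj)$, the object $\id_\bM$ corresponds to the indecomposable projective $\one_\jj$. So $\id_\bM\mid\Phi_\ii\Psi_\ii$ for some $\ii$.
\end{proof}

\section{$2$-Morita theory}\label{s5}

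\subsection{$2$-progenerators and Morita contexts}\label{s5.1}

A \emph{$2$-progenerator} for $\cC$ is a full $2$-subcategory $\cP$ of $\cC\proj$ with finitely many objects, all indecomposable, such that each $\PP_\ii$ is a condensate of an object of $\cP$. A \emph{Morita context} between $\cA$ and $\cC$ is a finitary $2$-category which has generating full $2$-subcategories biequivalent to $\cA$ and to $\cC$.

Choose one object in each $\approx$-class of $\cA$ which is maximal with respect to $\preceq$. Let ${}^\dagger\!\cA$ be the full $2$-subcategory on these objects. It is generating in $\cA$. This is the analogue, for condensates, of the essential $2$-subcategory of \cite{MM2}. The results below hold for every choice of ${}^\dagger\!\cA$.

\subsection{Separable algebras}\label{s5.2}

An \emph{algebra} in $\cC$ is a $1$-morphism $E:\ii\to\ii$ with an associative unital multiplication. It is \emph{separable} if the multiplication $EE\to E$ splits as a morphism of bimodules. The bimodules over a finite family of separable algebras $E_s$ form a bicategory, in which $X\otimes_{E_s}Y$ is a direct summand of $XY$, see \cite{DR}. Every $E_s$-$E_t$-bimodule $X$ is a summand of the free bimodule $E_sXE_t$, so the morphism categories are finitary. We call the family \emph{full} if every identity $1$-morphism of $\cC$ is a summand of some $FE_sG$.

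\subsection{The main result}\label{s5.3}

\begin{theorem}[Morita theorem]\label{main}
For finitary $2$-categories $\cA$ and $\cC$ over any field, the following conditions are equivalent.
\begin{enumerate}[$($a$)$]
\item\label{m.a} Some $2$-progenerator $\cP$ for $\cC$ is biequivalent to $\cA^{\op}$.
\item\label{m.b} $\cA\proj$ and $\cC\proj$ are biequivalent.
\item\label{m.c} $\cA\afmod$ and $\cC\afmod$ are biequivalent.
\item\label{m.d} $\cA\amod$ and $\cC\amod$ are biequivalent.
\item\label{m.e} $\cA\rmod$ and $\cC\rmod$ are biequivalent.
\item\label{m.f} There is a Morita context between $\cA$ and $\cC$.
\item\label{m.g} ${}^\dagger\!\cA$ is biequivalent to the bicategory of bimodules over a full family of separable algebras in $\cC$.
\end{enumerate}
Moreover, every biequivalence as in \eqref{m.c}, \eqref{m.d} or \eqref{m.e} has an inverse of the form $\Hom_\cC(\cP,{}_-)$, with $\cP$ as in \eqref{m.a}.
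\end{theorem}

Under these conditions we call $\cA$ and $\cC$ \emph{Morita equivalent}. Proposition~\ref{restriction} shows that \eqref{m.f} implies \eqref{m.c}, \eqref{m.d} and \eqref{m.e}. The rest of the proof occupies the next three subsections.

\subsection{The implications \eqref{m.c}$\Rightarrow$\eqref{m.b}$\Rightarrow$\eqref{m.a}$\Rightarrow$\eqref{m.f} and \eqref{m.d}$\Rightarrow$\eqref{m.a}}\label{s5.4}

By Lemma~\ref{intrinsic}, a biequivalence as in \eqref{m.c} restricts to one as in \eqref{m.b}.

Let $\Theta$ be a biequivalence as in \eqref{m.b} or \eqref{m.d}. The objects $\Theta(\PP_\jj)$, for $\jj\in\cA$, form a full $2$-subcategory $\cP$, which is biequivalent to $\cA^{\op}$ by the Yoneda lemma. They are indecomposable and projective; in case \eqref{m.d} this follows from Lemma~\ref{images}\eqref{images.1} and Proposition~\ref{projective}. For $\ii\in\cC$, the same two results give $\jj\in\cA$ with $\Theta^{-1}(\PP_\ii)\preceq\PP_\jj$, that is, $\PP_\ii\preceq\Theta(\PP_\jj)$. So $\cP$ is a $2$-progenerator.

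Given $\cP$ as in \eqref{m.a}, take the full $2$-subcategory of $\cC\proj$ on the objects of $\cP$ and all $\PP_\ii$. By Proposition~\ref{projective}, its opposite is a Morita context.

For $\Theta$ as in \eqref{m.c} or \eqref{m.d}, the final claim of the theorem follows from the natural equivalences
\begin{equation}\label{watts}
\Theta^{-1}(\bN)(\jj)\simeq\Hom_\cA(\PP_\jj,\Theta^{-1}(\bN))\simeq\Hom_\cC(\Theta(\PP_\jj),\bN).
\end{equation}

\subsection{The implication \eqref{m.e}$\Rightarrow$\eqref{m.f}}\label{s5.5}

Let $\Theta:\cA\rmod\to\cC\rmod$ be a biequivalence and put $\bM_\jj=\Theta(\overline{\PP}_\jj)$. Let $\cD$ be the opposite of the full $2$-subcategory of $\cC\rmod$ on the objects $\overline{\PP}_\ii$, for $\ii\in\cC$, and $\bM_\jj$, for $\jj\in\cA$. Let $\cD_1$ and $\cD_2$ be its full $2$-subcategories on these two families. Since
\[
\Hom^r_\cC(\overline{\PP}_\ii,\bN)\simeq\bN(\ii)\qquad\text{and}\qquad\Hom^r_\cC(\bM_\jj,\bN)\simeq\Theta^{-1}(\bN)(\jj),
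\]
all morphism categories of $\cD$ are finite abelian. Cokernels in them are computed pointwise, so composition is right exact in each variable.

The projective $1$-morphisms of $\cD_1$ form a $2$-category biequivalent to $\cC$, and those of $\cD_2$ form one biequivalent to $\cA$. In particular, identities are indecomposable and projective. By Lemma~\ref{images}\eqref{images.2}, applied to $\Theta$ and to $\Theta^{-1}$, both $\cD_1$ and $\cD_2$ are generating.

By Proposition~\ref{closed}, the projective $1$-morphisms of $\cD$ form a finitary $2$-category $\cB$. By \eqref{cover}, $\cA$ and $\cC$ are generating in $\cB$. So $\cB$ is a Morita context.

Moreover, $\bM_\jj$ is the abelianization of the restriction $\bQ_\jj$ of $\cB(\jj,{}_-)$ to $\cC$. By Propositions~\ref{restriction} and~\ref{projective}, the $\bQ_\jj$ form a $2$-progenerator biequivalent to $\cA^{\op}$. As in \eqref{watts}, $\Theta^{-1}(\bN)(\jj)\simeq\Hom_\cC(\bQ_\jj,\bN)$. This proves the final claim of the theorem in case \eqref{m.e}.

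\subsection{The implications \eqref{m.f}$\Rightarrow$\eqref{m.g}$\Rightarrow$\eqref{m.c}}\label{s5.6}

Let $\cB$ be a Morita context and let $\jj_1,\dots,\jj_n$ be the objects of ${}^\dagger\!\cA$. They are maximal in $\cB$ because $\cA$ is generating. As $\cC$ is generating, there are $\ii_s\in\cC$ with $\ii_s\approx\jj_s$. Apply Theorem~\ref{rigid} to the full $2$-subcategory on $\ii_s$ and $\jj_s$. It gives $M_s:\ii_s\to\jj_s$ with a right adjoint $N_s$, such that the counit $\varepsilon_s:M_sN_s\to\one_{\jj_s}$ has a section $\sigma_s$.

The rest is the usual monadicity argument, compare \cite{DR}. The $1$-morphism $E_s=N_sM_s$ is an algebra in $\cC$. Its multiplication $N_s\varepsilon_sM_s$ has the bimodule section $N_s\sigma_sM_s$, so $E_s$ is separable.

Consider the functor $X\mapsto N_sXM_t$ from $\cB(\jj_t,\jj_s)$ to $E_s$-$E_t$-bimodules. For $Y\in\cC(\ii_t,\ii_s)$, it sends $M_sYN_t$ to the free bimodule $E_sYE_t$ and induces the bijection
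\[
\Hom(M_sYN_t,X)\cong\Hom(Y,N_sXM_t)\cong\Hom_{E_s\text{-}E_t}(E_sYE_t,N_sXM_t).
\]
Every $X$ is a summand of $M_s(N_sXM_t)N_t$, and every bimodule is a summand of a free one. So the functor is an equivalence.

These equivalences send $\one_{\jj_s}$ to $E_s$. They also respect composition, because
\[
M_tE_tN_t\rightrightarrows M_tN_t\xrightarrow{\ \varepsilon_t\ }\one_{\jj_t}
\]
is a coequalizer split by $\sigma_t$ and $\sigma_tM_tN_t$. Thus they form a biequivalence. Each $\ii\in\cC$ is a condensate of some $\jj_s$, say $\one_\ii\mid FG$. Then $\one_\ii\mid(FM_s)E_s(N_sG)$, so the family is full. This proves \eqref{m.g}.

Now assume \eqref{m.g}, and consider the bicategory of bimodules over the $E_s$ together with the trivial algebras $\one_\ii$, for $\ii\in\cC$. It is finitary and contains $\cC$ and ${}^\dagger\!\cA$. Separability gives a bimodule summand $E_s\mid E_sE_s$, so $\cC$ is generating. Fullness and the isomorphism $FE_sG\cong(FE_s)\otimes_{E_s}(E_sG)$ show that ${}^\dagger\!\cA$ is generating. By Proposition~\ref{restriction},
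\[
\cC\afmod\simeq{}^\dagger\!\cA\afmod\simeq\cA\afmod .
\]
This completes the proof of Theorem~\ref{main}.\qed

\section{Examples}\label{s6}

From now on $\Bbbk$ is algebraically closed. Let $A$ be a non-zero finite dimensional algebra with blocks $A_\ii$. As in \cite[Subsection~6.3]{MM2}, the $2$-category $\cC_A$ has one object $\ii$ for each block. Its $1$-morphisms from $\ii$ to $\jj$ are the direct sums of projective $A_\jj$-$A_\ii$-bimodules and, if $\ii=\jj$, of copies of $A_\ii$. Its $2$-morphisms are the bimodule maps.

Let $*$ be the object of $\cC_{A\times\Bbbk}$ given by the extra block. The composite of the $\Bbbk$-$A_\ii$-bimodule $A_\ii$ with the $A_\ii$-$\Bbbk$-bimodule $A_\ii$ is a non-zero vector space, so $*\preceq\ii$. Thus $\cC_A$ and $\cC_{A\times\Bbbk}$ are always Morita equivalent.

\subsection{Retracts do not suffice}\label{s6.1}

Let $D=\Bbbk[x]/(x^2)$, $\cA=\cC_D$ and $\cC=\cC_{D\times\Bbbk}$. We have just seen that $\cA\afmod$ and $\cC\afmod$ are biequivalent. According to \cite[Theorem~16]{MM2}, there should then be $\bP\in\cC\afmod$ whose endomorphism $2$-category is biequivalent to $\cA^{\op}$, such that $\PP_*$ is a retract of a direct sum of copies of $\bP$. Here a retract is given by morphisms whose composite is \emph{isomorphic} to the identity.

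Since $\id_{\PP_*}$ is indecomposable, there would be $\Psi:\PP_*\to\bP$ and $\Phi:\bP\to\PP_*$ with $\Phi\Psi\cong\id$. Then $\Psi\Phi$ corresponds to a non-zero $E\cong D^{\oplus a}\oplus(D\otimes_\Bbbk D)^{\oplus b}$ with $EE\cong E$. This means $a=a^2$ and $b=2ab+2b^2$, which forces $b=0$ and $a=1$. Hence $\bP\simeq\PP_*$. This is impossible, as $\cC(*,*)\simeq\mathrm{vec}$ has one indecomposable object and $\cA$ has two indecomposable $1$-morphisms.

The example is a finitary, rank one version of the relation between Soergel bimodules and singular Soergel bimodules in \cite{Re}. The classification of $2$-categories of Soergel bimodules in \cite[Proposition~20]{MM2} was deduced from \cite[Theorem~16]{MM2}. We do not decide here whether it remains true.

\subsection{The essential $2$-subcategory is needed}\label{s6.2}

One cannot replace ${}^\dagger\!\cA$ by $\cA$ in Theorem~\ref{main}\eqref{m.g}. Take the category generated by $F:*\to\ii$ and $G:\ii\to*$ subject to $GF=\one_*$. Let $\cA$ be its additive linearization, in which the only $2$-morphisms between indecomposable $1$-morphisms are multiples of identities. The full $2$-subcategory $\cC$ on $\ii$ is generating.

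There is no non-zero $2$-morphism $\one_\ii\to FG$, so every non-zero algebra $E$ in $\cC$ has $\one_\ii$ as a summand. On the other hand, the non-zero bimodule $EFGE$ has no such summand. So there are at least two indecomposable $E$-$E$-bimodules, whereas $\cA(*,*)\simeq\mathrm{vec}$.

\subsection{Morita equivalence classes of $2$-categories of projective functors}\label{s6.3}

Following \cite{Br}, algebras $A$ and $B$ are \emph{stably equivalent of Morita type} if there are bimodules ${}_AM_B$ and ${}_BN_A$, each projective on either side, such that
\[
M\otimes_BN\cong A\oplus P\qquad\text{and}\qquad N\otimes_AM\cong B\oplus Q
\]
for some projective bimodules $P$ and $Q$.

\begin{lemma}\label{stable}
Let $\ii\approx\jj$ in a finitary $2$-category $\cB$. Assume that $\one_\ii$ and $\one_\jj$ are the only non-negligible indecomposables in $\cB(\ii,\ii)$ and $\cB(\jj,\jj)$. Then there are $M:\jj\to\ii$ and $N:\ii\to\jj$ such that $MN\cong\one_\ii\oplus P$ and $NM\cong\one_\jj\oplus Q$, where $P$ and $Q$ are direct sums of negligible $1$-morphisms.
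\end{lemma}

\begin{proof}
Apply Theorem~\ref{rigid} to the full $2$-subcategory on $\ii$ and $\jj$. Let $M$ be a non-negligible indecomposable and $N$ its right adjoint. In the semisimple quotient, $\Hom(\one_\jj,NM)\cong\End(M)=\Bbbk$ and $\Hom(MN,\one_\ii)\cong\End(N)\cong\End(M)^{\op}=\Bbbk$. So each identity occurs exactly once.
\end{proof}

\begin{theorem}\label{algebras}
For non-zero finite dimensional algebras $A$ and $B$, the $2$-categories $\cC_A$ and $\cC_B$ are Morita equivalent if and only if $A$ and $B$ are stably equivalent of Morita type.
\end{theorem}

\begin{proof}
Let $M$ and $N$ define a stable equivalence of Morita type. Take the blocks of $A$ and of $B$ as objects. As $1$-morphisms take the additive closure of the projective bimodules, the blocks themselves, and the block components of $M$ and $N$. This class is closed under tensor products, by one-sided projectivity and the two defining isomorphisms. The result is a finitary $2$-category with full $2$-subcategories $\cC_A$ and $\cC_B$. Both are generating, since $A\mid M\otimes_BN$ and $B\mid N\otimes_AM$.

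Conversely, let $\cC_A$ and $\cC_B$ be Morita equivalent. By Theorem~\ref{main} there is a Morita context $\cB$ between $\cC_{A\times\Bbbk}$ and $\cC_{B\times\Bbbk}$. Let $*$ and $*'$ be the objects given by the two extra blocks.

\emph{The objects $*$ and $*'$ are equivalent.} Choose $\jj\in\cC_{B\times\Bbbk}$, $F:*\to\jj$ and $G:\jj\to*$ with $\one_*\mid GF$. Then $X=FG$ is a non-zero $B_\jj$-$B_\jj$-bimodule. The $1$-morphism $T=B_\jj\otimes_\Bbbk B_\jj$ factors through $*'$, and $XTX\cong X\otimes_\Bbbk X\neq0$. Hence $GTF$ is a non-zero object of $\cB(*,*)\simeq\mathrm{vec}$, and $*\preceq*'$. By symmetry, $*\approx*'$. Lemma~\ref{stable} now gives an equivalence $U:*\to*'$.

\emph{All $1$-morphisms give bimodules.} The $2$-representation $\cB(*,{}_-)\simeq\cB(*',{}_-)$ assigns to each block its category of projective modules. Both $\cC_{A\times\Bbbk}$ and $\cC_{B\times\Bbbk}$ act on it by tensoring with their defining bimodules. So each $1$-morphism $F$ of $\cB$ acts by a bimodule $[F]$, which is projective as a left module. The assignment $F\mapsto[F]$ respects direct sums and composition, and $[F]\cong F$ for $F$ in either subcategory.

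The bimodule $[F]$ is also projective as a right module. By symmetry it suffices to treat $F:\jj\to\ii$ with $\jj\in\cC_{B\times\Bbbk}$ and $\ii\in\cC_{A\times\Bbbk}$. Let $K:\ii\to*$ be the $\Bbbk$-$A_\ii$-bimodule $A_\ii$. Since $[U]\cong\Bbbk$, we have $[F]\cong[UKF]$ as right modules. The $1$-morphism $UKF$ belongs to $\cC_{B\times\Bbbk}(\jj,*')$, so it is a projective right module.

\emph{The non-simple blocks correspond.} A block is projective as a bimodule if and only if it is simple. So a non-simple block $\ii$ of $A$ is not a condensate of any other object of $\cC_{A\times\Bbbk}$, and the negligible indecomposables in $\cB(\ii,\ii)$ are exactly the projective ones. In particular, $\ii$ is maximal in $\cB$, and $\ii\approx\jj$ for some $\jj\in\cC_{B\times\Bbbk}$. The block $\jj$ is not simple, as otherwise $\ii\preceq\jj\preceq*'\approx*$. By symmetry, $\approx$ defines a bijection between the non-simple blocks of $A$ and those of $B$.

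For each matched pair, let $M_\ii$ and $N_\ii$ be given by Lemma~\ref{stable}. Put
\[
M=(A\otimes_\Bbbk B)\oplus\bigoplus_\ii[M_\ii],\qquad N=(B\otimes_\Bbbk A)\oplus\bigoplus_\ii[N_\ii].
\]
Then $M\otimes_BN$ is the direct sum of the non-simple blocks of $A$ and a projective bimodule. The latter has $A\otimes_\Bbbk A$ as a summand, and hence also the sum of the simple blocks of $A$. So $M\otimes_BN\cong A\oplus P$ with $P$ projective. The same argument applies to $N\otimes_AM$.
\end{proof}

For example, Brauer tree algebras with the same number of edges and the same exceptional multiplicity are stably equivalent of Morita type, see \cite{Ri1,Ri2}. Their $2$-categories of projective functors are therefore Morita equivalent, although the algebras in general are not.

\subsection{Infinitely many indecomposable projective $2$-representations}\label{s6.4}

Unlike a finite dimensional algebra, a finitary $2$-category can have infinitely many indecomposable projectives. Let $A=\Bbbk[x,y]/(x^2,y^2)$ and let $\Omega_n$ be the $n$-th syzygy of the bimodule $A$. As $A$ is self-injective, $\Omega_n$ is indecomposable, and together with the $n$-th cosyzygy it defines a stable equivalence of Morita type from $A$ to itself.

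The first paragraph of the proof of Theorem~\ref{algebras} gives a Morita context with two objects. Restricting the principal $2$-representation of the second object shows that
\[
\bQ_n=\add\big(\Omega_n\oplus(A\otimes_\Bbbk A)\big)
\]
is an indecomposable projective $2$-representation of $\cC_A$. The morphism space between its two indecomposable objects, from $A\otimes_\Bbbk A$ to $\Omega_n$, has dimension $\dim\Omega_n$. This is at least $2n+1$, because the $n$-th syzygy of the $A$-module $\Bbbk$ has dimension $2n+1$ and is a summand of $\Omega_n\otimes_A\Bbbk$. Hence the $\bQ_n$ fall into infinitely many equivalence classes.

\end{document}
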